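\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{con}[lem]{Conjecture}
\newtheorem{exa}[lem]{Example}

\numberwithin{equation}{section}

\newcommand{\uu}{{\mathbf{u}}}
\newcommand{\ff}{{\mathbf{f}}}
\newcommand{\bg}{{\mathbf{g}}}
\newcommand{\bb}{{\mathbf{b}}}
\newcommand{\inv}{{\mathsf{inv}}}
\newcommand{\dis}{{\mathsf{dis}}}
\newcommand{\cro}{{\mathsf{cr}}}
\newcommand{\diam}{{\mathsf{diam}}}
\newcommand{\NC}{{\mathrm{NC}}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title[The Diameter of the Hurwitz Graph]{On the Diameter of the Hurwitz Graph of \\ Noncrossing Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertices of the Hurwitz graph are the maximal chains of noncrossing partitions of $\{1,\dots,n+1\}$, and two chains are adjacent if they differ in one partition. Adin and Roichman proved that its radius is $\binom n2$ and conjectured that its diameter is $\binom n2+O(n)$. We prove that the diameter is $\binom n2+\Theta(n^{3/2})$. This confirms the predicted leading term, determines the order of the second term, and disproves the conjecture. Both bounds come from treating the steps of a chain as cars and comparing the outcomes obtained by parking them from the two ends of a street. The upper bound uses planar separators, and the lower bound uses a grid of circular streets.
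\end{abstract}

\maketitle

\section{Introduction}
Adin and Roichman \cite{AR} studied the graph formed by the maximal chains in the lattice of noncrossing partitions. They determined its radius and conjectured that its diameter is larger only by a linear term. These chains are equinumerous with parking functions, and Stanley \cite{Stanley} gave a bijection between the two families. More recently, Cheng, Eu, Fu and Yao \cite{CEFY} matched the individual steps of a chain with the cars of a parking process, so that every step receives a parking space and every chain has an outcome. We study distances between chains. We show that the diameter exceeds the radius by at most a constant times $n^{3/2}$ (Theorem \ref{thm:upper}) and that this order is attained (Theorem \ref{thm:lower}).

\subsection{The Hurwitz graph}
Let $[n]:=\{1,\dots,n\}$. A partition of $[n+1]$ is \emph{noncrossing} if no two distinct blocks contain $a,c$ and $b,d$, respectively, with $a<b<c<d$. Under refinement these partitions form a lattice $\NC_{n+1}$ of rank $n$. By a \emph{chain} we always mean a maximal chain
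\[
\uu: u_0<u_1<\cdots<u_n
\]
of $\NC_{n+1}$. Thus $u_0$ consists of singletons, and each \emph{step} $(u_{k-1},u_k)$ merges two blocks.

The \emph{Hurwitz graph} $\HH_n$ has the $(n+1)^{n-1}$ chains as its vertices. Two chains are adjacent if they differ in exactly one partition. The chains correspond to the factorizations of the cycle $(1,2,\dots,n+1)$ into $n$ transpositions \cite{Biane97}, and adjacency corresponds to a \emph{Hurwitz move}, which replaces two consecutive factors $t,t'$ by $tt't,\,t$ or by $t',\,t'tt'$. We write $d(\ff,\bg)$ for the distance between two chains in $\HH_n$. The following result and conjecture are from \cite{AR}.

\begin{thm}[Adin--Roichman] \label{thm:AR}
The radius of $\HH_n$ is $\binom n2$, and
\[
\binom n2\le \diam(\HH_n)\le \frac32\binom n2 .
\]
\end{thm}

\begin{con}[Adin--Roichman] \label{con:AR}
We have $\diam(\HH_n)=\binom n2+O(n)$.
\end{con}

The values computed in \cite{AR} for small $n$ suggest the exact formula $\lfloor n^2/2\rfloor-1$. Heller and Schwer \cite{HS} later recovered the radius by embedding $\NC_{n+1}$ in the lattice of subspaces of $\mathbb{F}_2^n$; an embedding of this kind also appears in the work of Brady and McCammond \cite{BM}. Any two complete flags of subspaces are within distance $\binom n2$, so distances between flags cannot by themselves give a larger lower bound. To our knowledge, the leading coefficient of the diameter was not known, and neither was any superlinear lower bound on $\diam(\HH_n)-\binom n2$.

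\subsection{Bounds on the diameter}
Our main results are the following.

\begin{thm} \label{thm:upper}
For all $n\ge 1$, we have
\[
\diam(\HH_n)\le \binom n2+100\,n\sqrt{n+1}.
\]
\end{thm}

\begin{thm} \label{thm:lower}
There is a constant $\varepsilon>0$ such that, for all sufficiently large $n$,
\[
\diam(\HH_n)\ge \binom n2+\varepsilon\, n^{3/2}.
\]
\end{thm}

Hence $\diam(\HH_n)=\binom n2+\Theta(n^{3/2})$. In particular, Conjecture \ref{con:AR} is false, and so is the formula $\lfloor n^2/2\rfloor-1$ for large $n$.

\subsection{Steps as cars}
Our approach is to assign a parking space to each step of a chain and to read properties of the chain from the resulting outcome. Our parking rule differs from the one in \cite{CEFY}, and none of the theorems of that paper is used. Here a street is an ordered basis of $\mathbb{F}_2^n$, a car is a vector, and a car that finds its space occupied moves on by Gaussian elimination. The cars may enter at either end, so a chain has two outcomes. The difference between their inversion numbers measures the detour made by a path that visits the chain.

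For the upper bound, we choose a street on which this difference is small for two given chains. For the lower bound, we construct two chains such that every path between them visits a chain for which it is large.

Section 2 describes the parking rule, and Section 3 proves Theorem \ref{thm:upper}. In Section 4 we study the partitions that can occur on a short path. The two distant chains are constructed in Section 5, and Theorem \ref{thm:lower} is proved in Section 6.

\section{Noncrossing chains and their outcomes}
\subsection{Trees and subspaces}
Place the \emph{points} $1,\dots,n+1$ in this order on a circle. A \emph{chord} is a pair of points. A set of chords is \emph{noncrossing} if no two of them cross inside the circle. The next fact is well known (cf.\ \cite{GY}).

\begin{lem} \label{lem:tree}
Let $t_1,\dots,t_n$ be the chords of a noncrossing spanning tree, in any order, and let $u_k$ be the partition into connected components of $\{t_1,\dots,t_k\}$. Then $u_0<\cdots<u_n$ is a chain. Every chain arises in this way.
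\end{lem}

\begin{proof}
Two vertex-disjoint paths of chords with interleaved endpoints must cross, so each $u_k$ is noncrossing. Conversely, suppose the $k$th step of a chain merges $B$ and $B'$. Let $t_k$ join a point of $B$ to a point of $B'$ such that the two are consecutive in $B\cup B'$. Then $t_k$ crosses no chord within $B\cup B'$, and it crosses no chord within another block of $u_k$.
\end{proof}

Let $V$ be the space of subsets of $[n+1]$ of even size, with symmetric difference as addition. It has dimension $n$ over $\mathbb{F}_2$. For any partition $u$ of $[n+1]$, noncrossing or not, let $\spn{u}$ be the span of the chords that lie within blocks of $u$. Equivalently, $\spn{u}$ consists of the subsets that meet every block in an even number of points. Its dimension is $n+1$ minus the number of blocks.

\begin{lem} \label{lem:blocks}
Let $u$ and $\Pi$ be partitions with $\dim(\spn{u}+\spn{\Pi})\le\dim\spn{\Pi}+m$. Then all but at most $2m$ blocks of $\Pi$ are unions of blocks of $u$.
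\end{lem}

\begin{proof}
We have $\spn{u}+\spn{\Pi}=\spn{u\vee\Pi}$, where the join is taken among all partitions. So $u\vee\Pi$ is obtained from $\Pi$ by at most $m$ merges, which affect at most $2m$ blocks.
\end{proof}

A \emph{flag} is a sequence $H_0\subset H_1\subset\cdots\subset H_n$ of subspaces with $\dim H_k=k$. The flag of a chain $\uu$ is given by $H_k=\spn{u_k}$.

\subsection{The two outcomes}
Fix an ordered basis $e_1,\dots,e_n$ of $V$. For $I\subset[n]$, let $Z_I$ be the span of $\{e_a: a\in I\}$. A vector \emph{involves} $e_a$ if $e_a$ occurs in its expansion. The \emph{left end} $l(v)$ and the \emph{right end} $r(v)$ of a nonzero vector $v$ are the least and the greatest $a$ such that $v$ involves $e_a$. For a subspace $W$, let $l(W)$ and $r(W)$ be the sets of left and right ends of its nonzero vectors. Each of these sets has $\dim W$ elements.

\medskip
\noindent
{\bf Procedure A}

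Given a flag, choose \emph{cars} $t_k\in H_k\setminus H_{k-1}$. For $k=1,\dots,n$, park the $k$th car as follows.
\begin{enumerate}
\item Set $v=t_k$.
\item While the space $l(v)$ is occupied by a vector $v'$, replace $v$ by $v+v'$.
\item Park $v$ at the space $l(v)$, and set $\lambda_k=l(v)$.
\end{enumerate}

\medskip
The permutation $\lambda=\lambda_1\cdots\lambda_n$ is the \emph{left outcome} of the flag. Using $r$ in place of $l$ gives the \emph{right outcome} $\rho=\rho_1\cdots\rho_n$. The first $k$ parked vectors form a basis of $H_k$, so
\begin{equation} \label{eqn:outcome}
\{\lambda_1,\dots,\lambda_k\}=l(H_k),\qquad \{\rho_1,\dots,\rho_k\}=r(H_k).
\end{equation}
In particular, the outcomes do not depend on the choice of cars.

\begin{exa} \label{exa:parking} {\rm
Let $n=3$ and $e_a=\{a,a+1\}$. Consider the chain given by $t_1=\{1,4\}=e_1+e_2+e_3$, $t_2=e_2$ and $t_3=e_1$. From the left, the first two cars park at their preferred spaces $1$ and $2$. The third car becomes $e_2+e_3$ and then $e_3$, so $\lambda=123$. From the right, every car is lucky and $\rho=321$.
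}
\end{exa}

Let $\inv$ denote the number of inversions of a word.

\begin{lem} \label{lem:move}
The following properties hold.
\begin{enumerate}
\item If two flags differ only in $H_k$, then their left outcomes are equal or differ by exchanging the entries in positions $k$ and $k+1$. The same holds for right outcomes.
\item Let $\ff$ and $\bg$ be chains whose flags are $(Z_{[1,k]})_k$ and $(Z_{[n-k+1,n]})_k$, respectively. If a chain $\uu$ lies on a path of length at most $\binom n2+E$ from $\ff$ to $\bg$, then its outcomes satisfy $\inv(\rho)-\inv(\lambda)\le E$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from (\ref{eqn:outcome}). The right outcome of $\ff$ is $12\cdots n$ and the left outcome of $\bg$ is $n\cdots 21$. Hence $d(\ff,\uu)\ge\inv(\rho)$ and $d(\uu,\bg)\ge\binom n2-\inv(\lambda)$. Adding these inequalities gives the second assertion.
\end{proof}

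\section{The upper bound}
In this section $e_1,\dots,e_n$ are the chords $\{i-1,i\}$, $2\le i\le n+1$, in some order. Let $\bb$ and $\bb'$ be the chains given by the orders $e_1,\dots,e_n$ and $e_n,\dots,e_1$. The following lemma is a form of the sorting argument behind the radius in \cite{AR, HS}.

\begin{lem} \label{lem:sort}
If a chain $\uu$ has outcomes $\lambda$ and $\rho$, then $d(\uu,\bb)\le\inv(\rho)$ and $d(\uu,\bb')\le\binom n2-\inv(\lambda)$.
\end{lem}

\begin{proof}
If $\rho$ is the identity, then $\uu=\bb$. Otherwise, suppose $\rho$ begins with $1,\dots,a-1$ and $\rho_j=a$ for some $j>a$. Then $\spn{u_{a-1}}=Z_{[1,a-1]}$, and so $e_a\in\spn{u_j}\setminus\spn{u_{j-1}}$. Replace $u_{j-1}$ by the partition obtained from $u_{j-2}$ by merging the blocks of the two points of $e_a$. This partition is noncrossing because the two points are consecutive. The move exchanges $\rho_{j-1}$ and $\rho_j$ and removes one inversion. The first inequality follows by induction, and the second follows by reversing the basis.
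\end{proof}

\begin{lem} \label{lem:split}
Suppose a flag satisfies
\begin{equation} \label{eqn:split}
\dim(H_k\cap Z_{[1,a]})+\dim(H_k\cap Z_{[a+1,n]})\ge k-\kappa
\end{equation}
for all $k$ and $a$. Then $\inv(\rho)-\inv(\lambda)\le 2n\kappa$.
\end{lem}

\begin{proof}
The two dimensions equal $\#\{i\le k:\rho_i\le a\}$ and $\#\{i\le k:\lambda_i>a\}$. This gives the first of the inequalities
\begin{align*}
\#\{i\le k:\rho_i>a\}&\le\#\{i\le k:\lambda_i>a\}+\kappa,\\
\#\{j>k:\rho_j\le a\}&\le\#\{j>k:\lambda_j\le a\}+\kappa,
\end{align*}
and the second is obtained by adding $a-k$ to both sides. Sum the first over $(k,a)=(j-1,\rho_j)$ and the second over $(k,a)=(i,\lambda_i-1)$. We get
\[
\inv(\rho)\le\#\{(i,j): i<j,\ \lambda_i>\rho_j\}+n\kappa\le\inv(\lambda)+2n\kappa. \qedhere
\]
\end{proof}

To order the basis, we use the planar separator theorem \cite{LT}.

\begin{thm}[Lipton--Tarjan] \label{thm:LT}
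The vertices of a planar graph with $m$ vertices can be divided into sets $A_1,A_2,C$ such that no edge joins $A_1$ to $A_2$, $|A_1|,|A_2|\le 2m/3$, and $|C|\le\sqrt{8m}$.
\end{thm}

List $C$ first, then $A_1$, then $A_2$, ordering $A_1$ and $A_2$ recursively in the same way. Since $\sqrt8+16\sqrt{2/3}<16$, induction shows that every initial segment of this list has at most $16\sqrt m$ vertices with a neighbor outside the segment.

\medskip
\noindent
\emph{Proof of Theorem \ref{thm:upper}.}
Let $\ff$ and $\bg$ be chains, and represent them by noncrossing trees as in Lemma \ref{lem:tree}. The union of the two trees and the path $1,2,\dots,n+1$ is planar: draw one tree inside the circle and the other outside. List its vertices as above, and put $w=16\sqrt{n+1}$. Order the chords $\{i-1,i\}$ according to the position of $i$ in the list.

We claim that the flags of $\ff$ and $\bg$ satisfy (\ref{eqn:split}) with $\kappa=3w+1$. We may assume $1\le a<n$. Let $A$ be an initial segment containing exactly $a$ points other than $1$, let $A'$ be its complement, and let $S$ be the set of points of $A$ with a neighbor in $A'$. Then $|S|\le w$. Call a maximal set of consecutive integers a \emph{run}. Every run of $A$ meets $S$, so $A$ has at most $w$ runs and $A'$ has at most $w+1$.

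For either chain, write $H_k=Y\oplus Y'$, where $Y$ is spanned by those of the first $k$ chords of its tree that lie in $A$, and $Y'$ is spanned by the others. A vector of $Y$ belongs to $Z_{[1,a]}$ if it meets every run of $A$ evenly. A vector of $Y'$ is a subset of $A'\cup S$, and it belongs to $Z_{[a+1,n]}$ if it avoids $S$ and meets every run of $A'$ evenly. These are at most $3w+1$ linear conditions in all, which proves the claim.

By Lemmas \ref{lem:sort} and \ref{lem:split},
\[
2d(\ff,\bg)\le d(\ff,\bb)+d(\ff,\bb')+d(\bg,\bb)+d(\bg,\bb')\le 2\binom n2+4n\kappa .
\]
Since $2\kappa\le100\sqrt{n+1}$, the theorem follows. \qed

\section{Subspaces on a short path}
In this section the ordered basis $e_1,\dots,e_n$ is arbitrary. We show that if $\inv(\rho)-\inv(\lambda)$ is small, then each member of the flag is nearly spanned by vectors that involve few basis vectors.

\subsection{Bars and arcs}
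Let $W$ be a subspace of $V$. Choose a basis of $W$ that minimizes the sum of $r(v)-l(v)$, as in the minimal span form of a linear code \cite{KS}. Its vectors have distinct left ends and distinct right ends, since otherwise one of two vectors could be replaced by their sum. We call the intervals $[l(v),r(v)]$ of these vectors the \emph{bars} of $W$. For any interval $I$, the space $W\cap Z_I$ is spanned by the basis vectors whose bars lie in $I$.

The \emph{dual bars} are defined in the same way from the annihilator $W^\perp$ and the dual basis. If $v\in W$ and $\xi\in W^\perp$ had $l(v)=r(\xi)$, then $\xi(v)$ would be $1$. Hence $l(W)$ and $r(W^\perp)$ are complementary in $[n]$, and so are $r(W)$ and $l(W^\perp)$. We obtain a permutation $\sigma$ of $[n]$ by setting
\[
\sigma(i)=j \ \text{ for each bar $[i,j]$},\qquad \sigma(j)=i\ \text{ for each dual bar $[i,j]$}.
\]
The $n$ pairs $(i,\sigma(i))$ are the \emph{arcs} of $\sigma$, and we identify each bar with its arc. Two arcs \emph{cross} if they have four distinct endpoints which interleave. Let $\cro(\sigma)$ be the number of crossing pairs, and let $\dis(\sigma):=\sum_i|\sigma(i)-i|$.

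Up to conventions, $\sigma$ is the permutation attached to $W$ in the positroid stratification \cite{Postnikov, KLS}, and the induction in Lemma \ref{lem:cross} is modelled on the bridge decompositions of that theory. The statistics $\dis$ and $\inv$ were compared by Diaconis and Graham \cite{DG}. We give direct proofs of the facts that we need.

\begin{lem} \label{lem:rank}
Let $I$ be an interval, and let $P_I$ be the coordinate projection onto $Z_I$. The subspace $\{v\in W: P_Iv\in W\}$ has codimension $\#\{i\in I:\sigma(i)\notin I\}$ in $W$.
\end{lem}

\begin{proof}
The codimension is $\dim P_IW-\dim(W\cap Z_I)$. The first term is $|I|$ minus the number of dual bars in $I$, and the second is the number of bars in $I$.
\end{proof}

\begin{pro} \label{pro:excess}
If $W$ is a member of a flag with outcomes $\lambda$ and $\rho$, then
\[
\dis(\sigma)-\inv(\sigma)\le\inv(\rho)-\inv(\lambda).
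\]
\end{pro}

\begin{proof}
Let $W=H_k$ and $A=l(W)$. Let $\ell=\sum_{i\in A}(\sigma(i)-i)$ be the total length of the bars, so that $\dis(\sigma)=2\ell$. Let $\nu$ and $\nu'$ be the numbers of nested pairs of bars and of dual bars. They count the inversions of $\sigma$ with both positions in $A$ and with both positions outside $A$, respectively. There is no inversion at positions $i<j$ with $i\notin A$ and $j\in A$, since then $\sigma(i)\le i<j\le\sigma(j)$. Summing the identity
\[
\sigma(i)-i=\#\{j>i:\sigma(j)<\sigma(i)\}-\#\{j<i:\sigma(j)>\sigma(i)\}
\]
over $i\in A$ shows that there are exactly $\ell$ remaining inversions. Hence
\begin{equation} \label{eqn:dis-inv}
\dis(\sigma)-\inv(\sigma)=\ell-\nu-\nu'.
\end{equation}

The number of inversions of $\rho$ at positions $i\le k<j$ is $\rho_1+\cdots+\rho_k-\binom{k+1}2$, and likewise for $\lambda$. By (\ref{eqn:outcome}), these pairs contribute $\ell$ to $\inv(\rho)-\inv(\lambda)$.

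Next, consider the first $k$ vectors parked from the right. Sort them by their right ends, using $\inv(\rho_1\cdots\rho_k)$ adjacent transpositions. Each transposition changes one member of the flag they generate. The final flag of $W$ consists of the spaces $W\cap Z_{[1,a]}$. Its left outcome lists the left ends of the bars in the order of their right ends, and so it has $\nu$ inversions. By Lemma \ref{lem:move},
\[
\inv(\lambda_1\cdots\lambda_k)\le\inv(\rho_1\cdots\rho_k)+\nu .
\]
Finally, the flag $H_{n-1}^\perp\subset\cdots\subset H_k^\perp$ of $W^\perp$ has left outcome $\rho_n\cdots\rho_{k+1}$ and right outcome $\lambda_n\cdots\lambda_{k+1}$. Applying the same argument and reversing both words, we get
\[
\inv(\lambda_{k+1}\cdots\lambda_n)\le\inv(\rho_{k+1}\cdots\rho_n)+\nu'.
\]
Thus $\inv(\rho)-\inv(\lambda)\ge\ell-\nu-\nu'$, and (\ref{eqn:dis-inv}) finishes the proof.
\end{proof}

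\begin{exa} {\rm
In Example \ref{exa:parking}, the space $W=H_1$ has the bar $[1,3]$ and the dual bars $[1,2]$ and $[2,3]$. Hence $\sigma=312$ and $\dis(\sigma)-\inv(\sigma)=2$, whereas $\inv(\rho)-\inv(\lambda)=3$.
}
\end{exa}

\begin{lem} \label{lem:cross}
Every permutation $\sigma$ satisfies $\cro(\sigma)\le5\big(\dis(\sigma)-\inv(\sigma)\big)$.
\end{lem}

\begin{proof}
We use induction on the size of $\sigma$ plus $\inv(\sigma)$, the empty permutation being trivial. Suppose $\sigma(i)=i$, and let $h=\#\{j<i:\sigma(j)>i\}=\#\{j>i:\sigma(j)<i\}$. Deleting the fixed point lowers both $\dis$ and $\inv$ by $2h$ and preserves $\cro$.

If there is no fixed point, then there is an $i$ with $\sigma(i)\ge i+1$ and $\sigma(i+1)\le i$. Exchanging these two values lowers $\dis$ by $2$ and $\inv$ by $1$. Two arcs are changed, each by moving one endpoint within $\{i,i+1\}$. This does not affect their crossings with arcs that have no endpoint in $\{i,i+1\}$. At most two other arcs have such an endpoint, so at most five pairs are affected.
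\end{proof}

\subsection{Short vectors}
Suppose $[n]$ is divided into $p$ intervals, called \emph{rounds}, and each round is divided into intervals of size at most $s$, called \emph{windows}. Let $w$ be the total number of windows. Two windows are \emph{aligned} if, for some $i$, they are the $i$th windows of two different rounds. Let $J$ be a union of windows. A vector is \emph{short} if it lies in $Z_K$, where $K$ is disjoint from $J$ and is either one window or the union of two windows that are not aligned.

\begin{pro} \label{pro:short}
For every integer $c\ge2$, the short vectors of $W$ span a subspace whose codimension in $W$ is at most
\[
\frac{2\,\cro(\sigma)}{c}+2|J|+2p(c+s)+8cw .
\]
\end{pro}

\begin{proof}
We use two elementary facts. A graph with $m$ vertices and maximum degree less than $D$ has an independent set of size at least $m/D$. A noncrossing family of distinct pairs from an ordered set of size $m$ has at most $2m$ members.

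Discard the bars that cross more than $c$ arcs and the bars with an endpoint in $J$. There are at most $2\,\cro(\sigma)/c+2|J|$ of them. Divide the other bars into \emph{groups} according to the windows containing their two endpoints. A group has at most $s$ bars.

Consider the bars that join aligned windows. Each crosses at most $c$ others and shares its group with at most $s-1$ others. So we can select a fraction at least $1/(c+s)$ of them that are pairwise noncrossing and lie in different groups. No two selected bars join the same pair of rounds, because two such bars in different groups would cross. Hence at most $2p$ bars are selected, and at most $2p(c+s)$ bars join aligned windows. Discard these too.

If the bars of a remaining group lie in one window, then their vectors are short. Otherwise, let $Q$ be the group, let $i$ be its greatest left end, and let $j$ be its least right end. Put $I=[i+1,j-1]$. An arc leaving $I$ either ends at $i$ or $j$, or crosses the bar with left end $i$, or crosses the bar with right end $j$. So at most $2c+2$ arcs leave $I$. By Lemma \ref{lem:rank}, the span of the vectors of $Q$ has a subspace of dimension at least $|Q|-2c-2$ on which $P_Iv\in W$. For a nonzero $v$ in this subspace, $v-P_Iv$ is a short vector of $W$ with the same left end as $v$. Thus all but at most $\min(|Q|,2c+2)$ left ends of bars in $Q$ are left ends of short vectors of $W$.

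Take $\min(|Q|,2c+2)$ bars from each such group. A fraction at least $1/(3c+2)$ of them are pairwise noncrossing and lie in different groups, and these number at most $2w$. Hence
\[
\sum_Q\min(|Q|,2c+2)\le 2w(3c+2)\le 8cw.
\]
Vectors with distinct left ends are linearly independent, so the bound follows.
\end{proof}

\section{Two chains built from circular streets}
Throughout this section, $L\ge40$ and $R\ge2$ are integers.

\subsection{Exchanges between two trees}
Let $F$ and $G$ be noncrossing spanning trees on $[n+1]$. Color the chords of $F$ red and those of $G$ blue; a chord common to both has a red copy and a blue copy. An \emph{exchange} in a spanning tree of this multigraph adds a red chord and removes a blue chord from the cycle so created. The intermediate trees are allowed to have crossings.

\begin{lem} \label{lem:exchange}
The following properties hold.
\begin{enumerate}
\item Let $T$ and $T'$ be spanning trees such that $T'\setminus T$ is red and $T\setminus T'$ is blue. Then $T$ can be transformed into $T'$ by $|T'\setminus T|$ exchanges.
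\item Suppose $n$ exchanges transform $G$ into $F$, the $a$th one adding $f_a$ and removing $g_a$. Let $e_a\in V$ be the sum of the red chords on its cycle. Then $e_1,\dots,e_n$ is a basis of $V$. The chains $\ff$ and $\bg$ given by $f_1,\dots,f_n$ and by $g_n,\dots,g_1$ have the flags $(Z_{[1,k]})_k$ and $(Z_{[n-k+1,n]})_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Adding a chord of $T'\setminus T$ creates a cycle, which contains a chord not in $T'$. Remove that chord and repeat. This proves the first assertion.

The vector $e_a$ is $f_a$ plus a sum of chords $f_i$ with $i<a$. The chords of a cycle sum to zero, so $e_a$ is also $g_a$ plus a sum of chords $g_i$ with $i>a$. The second assertion follows.
\end{proof}

\subsection{Rows, columns and cables}
Draw the boundaries of $R$ disjoint horizontal rectangles and $R$ disjoint vertical rectangles so that each horizontal one crosses each vertical one in four points. Replace every crossing by two vertices of degree three, joined by an edge along which both curves run. The result is a connected plane multigraph $\Gamma$ with $8R^2$ vertices and $12R^2$ edges. It contains $R$ vertex-disjoint cycles called \emph{rows} and $R$ vertex-disjoint cycles called \emph{columns}. For each row and each column, choose one of their four common edges and call it their \emph{site}. There are $R^2$ sites.

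The construction has four \emph{phases}. The \emph{lines} of phases $1$ and $3$ are the rows, and the lines of phases $2$ and $4$ are the columns. For each phase $j$, choose a connected spanning subgraph $\Theta_j$ of $\Gamma$ whose cycles are exactly the lines of that phase. It omits $4R^2+1-R$ edges of $\Gamma$, none of which is a site.

We use two kinds of \emph{gadgets}, each placed on consecutive points $z_0,z_1,\dots$ of the circle.
\begin{itemize}
\item A \emph{plain gadget} of type $(i,k)$ has three points, a chord $z_0z_1$ of phase $i$, and a chord $z_1z_2$ of phase $k$.
\item A \emph{crossed gadget} of type $m$ has six points, the chords $z_0z_1$, $z_2z_3$, $z_4z_5$ of phase $m$, a red chord $z_1z_3$, and a blue chord $z_2z_4$.
\end{itemize}
The chords of a gadget form a path from its first point to its last point through all its other points, which we call its \emph{middle points}. A chord that has a phase is called \emph{movable}.

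\medskip
\noindent
{\bf Procedure B}

(i) Redraw the edges of a spanning tree of $\Gamma$ slightly to one side, so that the new tree meets $\Gamma$ only at the vertices. The boundary of a thin neighborhood of the new tree is a simple closed curve. It encloses all vertices and crosses every edge of $\Gamma$ twice, once near each end. Take this curve as the circle and the $24R^2$ crossings as points.

(ii) Join the three points around each vertex by a path of two red \emph{inner chords}. Join the two points on each edge by a blue \emph{outer chord}. The parts of $\Gamma$ inside the curve are disjoint stars, and the parts outside are disjoint segments. So the inner chords are noncrossing, and so are the outer chords.

(iii) On each edge of $\Gamma$, replace one of the two points by a sequence of consecutive points, called its \emph{cable}. The inner chords stay attached to the first point of the cable, and the outer chord to the last. The cable of a site is a concatenation of $4L$ gadgets: $L$ plain gadgets of each of the types $(1,3)$ and $(2,4)$, and $L$ crossed gadgets of each of the types $2$ and $3$. The cable of any other edge is a path along the circle, possibly a single point, with one chord of phase $j$ for each $\Theta_j$ that omits the edge. These last chords are called \emph{switches}.

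(iv) Give every movable chord a red copy and a blue copy. In each crossed gadget, add a red chord $z_3z_4$ and a blue chord $z_1z_2$. Each color now forms a noncrossing forest. Using sides of the polygon, extend the red forest to a noncrossing spanning tree $F$ and the blue forest to a noncrossing spanning tree $G$.

\medskip
Let $\Lambda$ be the graph of the chords introduced in (ii) and (iii). It is obtained from $\Gamma$ by subdividing edges and replacing each vertex by a path on three points. Hence each line determines a cycle of $\Lambda$. By a \emph{street} we now mean a line together with one of its two phases. There are $4R$ streets, and every site lies on one street of each phase.

For a street of phase $j$, let $x_0,x_1,\dots,x_M$ be the chords of phase $j$ on its cycle, in any order. They all lie in sites. We have $M+1=LR$ for $j=1,4$ and $M+1=4LR$ for $j=2,3$. By the choice of $\Theta_j$, deleting from $\Lambda$ the switches of phase $j$ and one chord $x_i$ of each street of phase $j$ leaves a spanning tree.

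Let $T_j^-$ be the tree obtained by deleting every $x_0$, with the other chords $x_i$ blue. Let $T_j^+$ be the tree obtained by deleting every $x_M$, with the other chords $x_i$ red. In both trees, the movable chords of earlier phases are red and those of later phases are blue. Finally, let $T_5^-$ be obtained from $F$ by replacing each red chord $z_3z_4$ of a crossed gadget by the blue chord $z_2z_4$.

\subsection{The chains $\ff$ and $\bg$}
We transform $G$ into $F$ in eleven stages.

\medskip
\noindent
{\bf Algorithm C}

(i) \emph{Opening stage.} In each crossed gadget, add the red chord $z_1z_3$ and remove the blue chord $z_1z_2$.

(ii) For $j=1,2,3,4$, perform the following two stages.
\begin{itemize}
\item \emph{Switching stage.} Pass to $T_j^-$ by Lemma \ref{lem:exchange}.
\item \emph{Phase $j$.} Pass from $T_j^-$ to $T_j^+$ in $M$ rounds of $R$ exchanges. In the $i$th round, visit the streets of phase $j$ in turn, and on each of them add the red copy of $x_{i-1}$ and remove the blue copy of $x_i$. The rows are always visited in the same order, and so are the columns.
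\end{itemize}

(iii) \emph{Switching stage.} Pass from $T_4^+$ to $T_5^-$ by Lemma \ref{lem:exchange}.

(iv) \emph{Closing stage.} In each crossed gadget, add the red chord $z_3z_4$ and remove the blue chord $z_2z_4$.

\medskip
Thus, during its phase, each circular street has a single vacancy, which moves once in every round. Let $\ff$, $\bg$ and $e_1,\dots,e_n$ be given by Lemma \ref{lem:exchange}. A \emph{vector of a street} is a basis vector $e_a$ that comes from an exchange on that street.

\begin{pro} \label{pro:basis}
The construction has the following properties.
\begin{enumerate}
\item We have $14LR^2\le n\le15LR^2$, and the five switching stages contain at most $43R^2$ exchanges in all.
\item The basis vectors of the opening and closing stages are the chords $z_1z_3$ and $z_2z_4$ of the crossed gadgets.
\item Two vectors of the same street differ by a sum of chords $x_i$ of that street.
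\item A vector of a street contains no middle point of a site that is not on the street. At each site on the street, it contains the middle points listed in Table \ref{tab:middle}.
\end{enumerate}
\end{pro}

\begin{table}[ht]
\caption{The middle points of a gadget that belong to a vector of a street passing through it.}
\centering
\begin{tabular}{l|c|c}
gadget & phase of the street & middle points \\
\hline
plain, type $(1,3)$ & $2$ & $z_1$ \\
plain, type $(2,4)$ & $3$ & $z_1$ \\
crossed, type $2$ or $3$ & $1$ & $z_1,\ z_3$ \\
crossed, type $2$ or $3$ & $4$ & $z_2,\ z_4$
\end{tabular}
\label{tab:middle}
\end{table}

\begin{proof}
The number of points is $n+1=24R^2+14LR^2+4(4R^2+1-R)$. The first switching stage adds the $16R^2$ inner chords, and the last removes the $12R^2$ outer chords. Each of the other three adds the switches and the chords $x_M$ of one phase, that is, $4R^2+1$ chords. This proves the first assertion.

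The cycles of the opening and closing stages are the triangles $z_1z_2z_3$ and $z_2z_3z_4$. Their red chords sum to $z_1z_3$ and $z_2z_4$, which proves the second assertion.

The cycle of the $i$th exchange on a street of phase $j$ is the cycle of its line. Its red chords are the inner chords, the chords $z_1z_3$ and the movable chords of phases less than $j$ that lie on it, together with $x_0,\dots,x_{i-1}$. This gives the third assertion. A point belongs to the sum of these chords if and only if exactly one of them is incident with it, which gives the fourth.
\end{proof}

\section{The lower bound}
Set $L=10^8$ and $\delta=1/L$. Let $R$ be a positive multiple of $2L^2$, and let $\ff$ and $\bg$ be the chains of Section 5.

\begin{pro} \label{pro:far}
We have $d(\ff,\bg)>\binom n2+\delta^3nR$.
\end{pro}

\begin{proof}
Suppose there is a path of length at most $\binom n2+\delta^3nR$ from $\ff$ to $\bg$. We find a partition $u$ on this path that is halfway between the early and the late phases, and we show that it cannot exist.

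\smallskip
{\bf Step 1.} \emph{The partition $u$.}
Let $\Pi_0$ be the partition whose nonsingleton blocks are the pairs $\{z_1,z_3\}$ and $\{z_2,z_4\}$ of the crossed gadgets. Let $P$ be the coordinate projection that deletes the basis vectors of the opening and closing stages. By Proposition \ref{pro:basis}, its kernel is $\spn{\Pi_0}$. Call a remaining index \emph{early} if it comes no later than the end of phase $2$, and \emph{late} otherwise. Put $t=LR^2/10$. This is an even integer, and there are more than $t$ indices of each kind.

The images under $P$ of the members of a flag form a complete flag of $PV$, with repetitions. Consider its member of dimension $t$. Along an edge of the path, this member either stays the same or keeps a subspace of dimension $t-1$. So the number of its early left ends changes by at most one. This number is $t$ for $\ff$ and $0$ for $\bg$. Hence some chain on the path contains a partition $u$ such that, for $W=\spn{u}$,
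\begin{equation} \label{eqn:halfway}
\dim PW=t,\quad\text{and $l(PW)$ has $t/2$ early and $t/2$ late elements.}
\end{equation}

\smallskip
{\bf Step 2.} \emph{Active streets.}
Let $\sigma$ be the permutation of $W$. By Lemma \ref{lem:move}, Proposition \ref{pro:excess} and Lemma \ref{lem:cross}, we have $\cro(\sigma)\le5\delta^3nR$.

Cut each of the eleven stages into rounds of size $R$, and cut each round into windows of size $s=\delta R$, allowing the last round and the last window of a stage to be shorter. In the four phases, these are the rounds of Algorithm C. There are $p\le2n/R$ rounds and $w\le2n/s$ windows. Let $J$ be the union of the switching stages, and let $W'$ be the span of the short vectors of $W$. Proposition \ref{pro:short} with $c=\delta^2R$ gives
\begin{equation} \label{eqn:loss}
\dim W-\dim W'\le10\delta n+86R^2+8\delta n+16\delta n\le596R^2.
\end{equation}

Call a street \emph{active} if one of its vectors is involved in a short vector of $W$. Let $\alpha_jR$ be the number of active streets of phase $j$. The vectors of $PW'$ involve only vectors of active streets, and a street has fewer than $4LR$ vectors. By (\ref{eqn:halfway}) and (\ref{eqn:loss}), we have $4LR^2(\alpha_1+\alpha_2)\ge t/2-596R^2$, and likewise for $\alpha_3+\alpha_4$. Therefore
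\begin{equation} \label{eqn:many}
\alpha_1+\alpha_2\ge\frac1{100},\qquad \alpha_3+\alpha_4\ge\frac1{100}.
\end{equation}

\smallskip
{\bf Step 3.} \emph{Clean sites.}
For each active street, fix a short vector $v\in W$ that involves a vector $e$ of the street. Then $v$ involves fewer than $2s$ other basis vectors. None of them comes from a switching stage. None of them comes from the same line, because two exchanges on the same line lie in aligned windows. By Proposition \ref{pro:basis}, each of them contains middle points of at most one site of the street. So $v$ and $e$ contain the same middle points at all but at most $2s$ sites of the street.

Call a site \emph{clean} if it is not one of these exceptions for any active street. At most $4R\cdot2s=8\delta R^2$ sites are not clean. A point that belongs to a vector of $W$ is not a singleton of $u$. Hence we have the following property.
\begin{enumerate}
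\item[($*$)] If a clean site lies on an active street, then none of the points listed for that street in Table \ref{tab:middle} is a singleton of $u$.
\end{enumerate}

The middle point of a plain gadget is a singleton of $\Pi_0$. By (\ref{eqn:halfway}) and Lemma \ref{lem:blocks}, at most $2t$ such points fail to be singletons of $u$. By ($*$), each clean site on an active street of phase $2$ or $3$ supplies at least $L$ of them. So $L(\alpha_j-8\delta)R^2\le2t$ for $j=2,3$, and
\begin{equation} \label{eqn:few}
\alpha_2\le\frac14,\qquad\alpha_3\le\frac14 .
\end{equation}

\smallskip
{\bf Step 4.} \emph{Forbidden patterns.}
Let $\Pi$ be the partition generated by $\Pi_0$ and the chords $x_i$ of all active streets. By Proposition \ref{pro:basis}, the space $W'$ lies in the span of $\spn{\Pi}$ and one vector of each active street. By (\ref{eqn:loss}),
\[
\dim(W+\spn{\Pi})-\dim\spn{\Pi}\le596R^2+4R\le600R^2.
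\]
Call a block of $\Pi$ \emph{broken} if it is not a union of blocks of $u$. By Lemma \ref{lem:blocks}, at most $1200R^2$ blocks are broken.

Say that a phase is active at a site if the street of that phase through the site is active. We claim that a clean site contains at least $L$ broken blocks in each of the following cases.
\begin{enumerate}
\item[(a)] Phase $2$ is active, and phases $1$ and $3$ are not.
\item[(b)] Phase $3$ is active, and phases $2$ and $4$ are not.
\item[(c)] Phases $1$ and $4$ are active, and phase $2$ is not.
\item[(d)] Phases $1$ and $4$ are active, and phase $3$ is not.
\end{enumerate}

In case (a), the middle point of each plain gadget of type $(1,3)$ is a singleton of $\Pi$, and this block is broken by ($*$). Case (b) is the same, with type $(2,4)$.

In cases (c) and (d), consider a crossed gadget of type $2$ or $3$, respectively. Its pairs $\{z_1,z_3\}$ and $\{z_2,z_4\}$ are blocks of $\Pi$. By ($*$), none of these four points is a singleton of $u$. If neither pair were broken, both would be blocks of $u$, which is impossible because $u$ is noncrossing. This proves the claim.

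Consequently, each case occurs at no more than $\theta R^2$ sites, clean or not, where $\theta=1208\,\delta<2\cdot10^{-5}$. Sites correspond bijectively to pairs of a row and a column. Thus the four cases give
\begin{align}
\alpha_2(1-\alpha_1-\alpha_3)&\le\theta, & \alpha_3(1-\alpha_2-\alpha_4)&\le\theta, \label{eqn:plain}\\
\alpha_1(\alpha_4-\alpha_2)&\le\theta, & \alpha_4(\alpha_1-\alpha_3)&\le\theta. \label{eqn:crossed}
\end{align}

\smallskip
{\bf Step 5.} \emph{The contradiction.}
By (\ref{eqn:few}) and the first inequality in (\ref{eqn:plain}),
\begin{equation} \label{eqn:either}
\alpha_1>\tfrac12\quad\text{or}\quad\alpha_2\le4\theta .
\end{equation}
In both cases $\alpha_1\ge1/200$, by (\ref{eqn:many}). In the same way, $\alpha_4\ge1/200$. The first inequality in (\ref{eqn:crossed}) now gives
\[
\alpha_2\ge\alpha_4-200\,\theta>\frac1{1000}>4\theta .
\]
So $\alpha_1>1/2$ by (\ref{eqn:either}). But then $\alpha_4(\alpha_1-\alpha_3)\ge1/800>\theta$, contrary to the second inequality in (\ref{eqn:crossed}).
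\end{proof}

It remains to pass from the values of $n$ in the construction to all large $n$.

\begin{lem} \label{lem:monotone}
The sequence $\diam(\HH_n)-\binom n2$ is nondecreasing.
\end{lem}

\begin{proof}
For a chain of $\NC_{n+2}$, let $j$ be the least index such that $n+2$ is not a singleton of $u_j$. Deleting the point $n+2$ identifies $u_{j-1}$ with $u_j$ and produces a chain of $\NC_{n+1}$. An edge of $\HH_{n+1}$ changes this smaller chain in at most one partition. If it changes $j$, then it changes $j$ by one and preserves the smaller chain.

Given chains $\ff$ and $\bg$ of $\NC_{n+1}$, let $\ff'$ merge $n+2$ with $n+1$ and then follow $\ff$. Let $\bg'$ follow $\bg$ and merge $n+2$ last. Their values of $j$ are $1$ and $n+1$, so $d(\ff',\bg')\ge d(\ff,\bg)+n$.
\end{proof}

\medskip
\noindent
\emph{Proof of Theorem \ref{thm:lower}.}
Given $n$, let $R$ be the largest multiple of $2L^2$ with $15LR^2\le n$. If $n$ is sufficiently large, then $R\ge\sqrt{n/(16L)}$. The construction with this $R$ has rank between $14LR^2$ and $n$. By Proposition \ref{pro:far} and Lemma \ref{lem:monotone},
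\[
\diam(\HH_n)-\binom n2\ge14L\delta^3R^3\ge\varepsilon\,n^{3/2},
\]
where $\varepsilon=14L^{-2}(16L)^{-3/2}$. \qed

\section{Concluding Remarks}
We have determined the diameter of $\HH_n$ up to a constant factor in its second term. The exponent $3/2$ has the same origin in both bounds: two noncrossing trees together form a planar graph, and cutting a planar graph in half takes about $\sqrt n$ vertices in the worst case.

We have not optimized the constants. Our chains violate the formula $\lfloor n^2/2\rfloor-1$ only for extremely large $n$, and we do not know the least $n\ge 2$ for which it fails. Nor do we know whether the ratio of $\diam(\HH_n)-\binom n2$ to $n^{3/2}$ converges.

Hurwitz graphs are defined for all finite Coxeter groups, and Heller and Schwer \cite{HS} embedded their noncrossing partition lattices in lattices of subspaces. The arguments of Section 4 do not use the noncrossing condition. It is natural to ask whether they can be combined with the type $B$ parking model of \cite{CEFY} to determine the second term of the diameter in types $B$ and $D$.

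\begin{thebibliography}{99}

\bibitem{AR} R.~M.~Adin, Y.~Roichman, On maximal chains in the non-crossing partition lattice, \textit{J. Combin. Theory Ser. A} \textbf{125} (2014), 18--46.

\bibitem{Biane97} P.~Biane, Some properties of crossings and partitions, \textit{Discrete Math.} \textbf{175} (1997), 41--53.

\bibitem{BM} T.~Brady, J.~McCammond, Braids, posets and orthoschemes, \textit{Algebr. Geom. Topol.} \textbf{10} (2010), 2277--2314.

\bibitem{CEFY} Y.-J.~Cheng, S.-P.~Eu, T.-S.~Fu, J.-C.~Yao, On $q$-counting of noncrossing chains and parking functions, arXiv preprint, December 2023.

\bibitem{DG} P.~Diaconis, R.~L.~Graham, Spearman's footrule as a measure of disarray, \textit{J. Roy. Statist. Soc. Ser. B} \textbf{39} (1977), 262--268.

\bibitem{GY} I.~Goulden, A.~Yong, Tree-like properties of cycle factorizations, \textit{J. Combin. Theory Ser. A} \textbf{98} (2002), 106--117.

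\bibitem{HS} J.~Heller, P.~Schwer, Generalized non-crossing partitions and buildings, \textit{Electron. J. Combin.} \textbf{25}(1) (2018), P1.24.

\bibitem{KLS} A.~Knutson, T.~Lam, D.~E.~Speyer, Positroid varieties: juggling and geometry, \textit{Compos. Math.} \textbf{149} (2013), 1710--1752.

\bibitem{KS} F.~R.~Kschischang, V.~Sorokine, On the trellis structure of block codes, \textit{IEEE Trans. Inform. Theory} \textbf{41} (1995), 1924--1937.

\bibitem{LT} R.~J.~Lipton, R.~E.~Tarjan, A separator theorem for planar graphs, \textit{SIAM J. Appl. Math.} \textbf{36} (1979), 177--189.

\bibitem{Postnikov} A.~Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\bibitem{Stanley} R.~P.~Stanley, Parking functions and noncrossing partitions, \textit{Electron. J. Combin.} \textbf{4}(2) (1997), R20.

\end{thebibliography}
\end{document}
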